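\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=29mm]{geometry}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\by}{\mathbf y}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{\textbf{Endpoint $L^p$-Improving Estimates for Averages over $C^{1,1}$ Hypersurfaces}}
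\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Littman--Strichartz inequality $L^{(n+1)/n}(\R^n)\to L^{n+1}(\R^n)$ for averages over a family of hypersurfaces $\{y:\Phi(x,y)=0\}$, assuming only that $\nabla\Phi$ is Lipschitz and that the two Gauss maps of the family are locally bi-Lipschitz. The result holds in every dimension and needs neither convexity nor a bound on the number of intersection points of the hypersurfaces. For $\Phi\in C^2$, the inequality is therefore equivalent to the nonvanishing of the rotational curvature. If $\Phi\in C^{1,\alpha}$ and the Gauss maps satisfy a Frostman condition of order $s$, we obtain the restricted weak type $(q',q)$ with
$$q=2+\frac{2\alpha s}{1+\alpha},$$
and we show that this exponent is optimal for all $\alpha$ and $s$. The proof intersects $j+1$ hypersurfaces of the family and $n-j$ hypersurfaces of the dual family, with $j$ depending on the functions. Each of the two resulting inequalities contains an uncontrolled geometric ratio, and the two ratios are reciprocal.
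\end{abstract}

\section{Introduction}

\subsection{Background}

Let $n\geq2$, let $\Omega\subset\R^n\times\R^n$ be open, and let $\Phi\in C^1(\Omega;\R)$ have nowhere vanishing partial gradients $\nabla_x\Phi$ and $\nabla_y\Phi$. Put $\Sigma=\{\Phi=0\}$. Its slices
\[
 \Sigma_x=\{y:(x,y)\in\Sigma\},\qquad \Sigma^y=\{x:(x,y)\in\Sigma\}
\]
carry the measures $\dd\sigma_x=\abs{\nabla_y\Phi}^{-1}\dd\HH^{n-1}$ and $\dd\sigma^y=\abs{\nabla_x\Phi}^{-1}\dd\HH^{n-1}$. To a compact set $K\subset\Sigma$ we attach the averaging operator
\begin{equation}\label{eq:operator}
 T_Kh(x)=\int_{\Sigma_x}h(y)\one_K(x,y)\dd\sigma_x(y).
\end{equation}
The choice $\Phi(x,y)=x_n-y_n-\phi(x'-y')$ corresponds to convolution with a measure on the graph of $\phi$. The strongest Lebesgue space inequality that such an operator can satisfy is
\begin{equation}\label{eq:endpoint}
 \norm{T_Kh}_{L^{n+1}(\R^n)}\leq C\norm h_{L^{(n+1)/n}(\R^n)}.
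\end{equation}

This inequality is due to Strichartz \cite{Strichartz} for spheres and to Littman \cite{Littman} for translates of a smooth hypersurface with nonzero Gaussian curvature. Oberlin and Stein \cite{OS} proved it for hyperplanes. For general smooth $\Phi$ it holds when the rotational curvature
\begin{equation}\label{eq:rotcurv}
 \det\begin{pmatrix}0&\nabla_y\Phi^T\\ \nabla_x\Phi&\partial_x\partial_y\Phi\end{pmatrix}
\end{equation}
of Phong and Stein \cite{PS} has no zeros on $\Sigma$; see \cite[Chapter~XI]{Stein}.

The quantity \eqref{eq:rotcurv} involves two derivatives of $\Phi$, and it is natural to ask whether two derivatives suffice for \eqref{eq:endpoint}. The Fourier analytic proof needs more. For example, on the unit ball
\[
 \phi(u)=\abs u^2+\varepsilon R^{-2}\cos(R\abs u^2)
\]
is within $O(\varepsilon)$ of $\abs u^2$ in $C^2$. If $n\geq4$, $\chi\geq0$ is a bump function and $R$ is large, then $\abs{\int e^{iR\phi}\chi}\approx\varepsilon R^{-1}$, whereas that proof requires the bound $R^{-(n-1)/2}$.

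There are also geometric proofs. Schlag \cite{Schlag} treated nonvanishing rotational curvature by counting incidences. Oberlin \cite{Oberlin} proved the restricted form of \eqref{eq:endpoint} for convolution with affine surface measure, and Gressman \cite{Gressman} obtained weighted strong type inequalities for variable families. The constants in the last two papers depend on multiplicities, in particular on the number of transverse intersection points of $n$ hypersurfaces of the family; see \cite[Section~0.3]{Gressman}.

B\'ezout's theorem bounds this number for polynomial $\Phi$, but curvature does not bound it when $n\geq3$. Indeed, let
\[
 \phi(u_1,u_2)=\abs u^2+\varepsilon^3\chi(u_1)\sin(u_2/\varepsilon),
\]
where $\chi$ is supported near $2$ and $\chi(2)=1$. The graphs of $\phi(u_1+i,u_2)-i^2$, $i=0,1,2$, meet transversally above every point of $\{0\}\times\pi\varepsilon\mathbb Z$.

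The more recent endpoint theorems of \cite{GressmanLocal,Rose} are likewise formulated for algebraic families. Results under low regularity are available for curves \cite{DS}, and for convex hypersurfaces after integration over all rotations \cite{BGT}.

In this paper we show that two derivatives suffice for \eqref{eq:endpoint} in every dimension, and that they need only be bounded. To our knowledge, this strong type inequality has not been proved before without additional smoothness or a multiplicity hypothesis.

\subsection{Main results}

We quantify the hypotheses by numbers $A\geq1$ and $0<\alpha\leq1$. Assume that
\begin{equation}\label{eq:standing}
 K\subset B(0,A),\qquad K+B(0,A^{-1})\subset\Omega,\qquad
 A^{-1}\leq\abs{\nabla_x\Phi},\abs{\nabla_y\Phi}\leq A\quad\text{on }\Omega,
\end{equation}
and that
\begin{equation}\label{eq:holder}
 \abs{\nabla\Phi(z)-\nabla\Phi(\tilde z)}\leq A\abs{z-\tilde z}^\alpha
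 \qquad\text{whenever }[z,\tilde z]\subset\Omega.
\end{equation}
The two Gauss maps are
\[
 N=\frac{\nabla_x\Phi}{\abs{\nabla_x\Phi}},\qquad
 N^*=\frac{\nabla_y\Phi}{\abs{\nabla_y\Phi}}.
\]

\begin{theorem}\label{thm:main}
Assume \eqref{eq:standing} and \eqref{eq:holder} with $\alpha=1$. Suppose that, for all $x$ and $y$,
\begin{equation}\label{eq:bilip}
 \begin{aligned}
 \abs{y-\tilde y}&\leq A\abs{N(x,y)-N(x,\tilde y)}
 &&(y,\tilde y\in\Sigma_x,\ \abs{y-\tilde y}\leq A^{-1}),\\
 \abs{x-\tilde x}&\leq A\abs{N^*(x,y)-N^*(\tilde x,y)}
 &&(x,\tilde x\in\Sigma^y,\ \abs{x-\tilde x}\leq A^{-1}).
 \end{aligned}
\end{equation}
Then \eqref{eq:endpoint} holds with a constant depending only on $n$ and $A$.
\end{theorem}

Since $T_K$ is bounded on $L^1$ and $L^\infty$, it follows that $T_K:L^p\to L^q$ throughout the closed triangle of points $(1/p,1/q)$ with vertices $(0,0)$, $(1,1)$ and $(\frac n{n+1},\frac1{n+1})$. For functions of class $C^2$ the theorem takes the following form.

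\begin{corollary}\label{cor:C2}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\Phi\in C^2(\Omega)$. Then \eqref{eq:endpoint} holds for every compact $K\subset\Sigma$ if and only if \eqref{eq:rotcurv} has no zeros on $\Sigma$.
\item Let $S\subset\R^n$ be a $C^2$ hypersurface with at least $k\geq1$ nonzero principal curvatures at each point, and let $\mu$ be surface measure on a compact subset of $S$. Then
\[
 \norm{\mu*h}_{L^{k+2}(\R^n)}\leq C\norm h_{L^{(k+2)/(k+1)}(\R^n)}.
\]
\end{enumerate}
\end{corollary}

\subsection{Extensions to degenerate Gauss maps and to manifolds}

For estimates of restricted weak type, the Gauss maps need not be injective and the regularity may be lower.

\begin{theorem}\label{thm:holder}
Let $0<\alpha\leq1$ and $0<s\leq n-1$. Assume \eqref{eq:standing} and \eqref{eq:holder}, and suppose that
\begin{equation}\label{eq:frostman}
 \sigma_x\{y:\abs{N(x,y)-\omega}\leq r\}\leq Ar^s,\qquad
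 \sigma^y\{x:\abs{N^*(x,y)-\omega}\leq r\}\leq Ar^s
\end{equation}
for all $x,y$, all unit vectors $\omega$ and all $r>0$. Put
\begin{equation}\label{eq:q}
 q=2+\frac{2\alpha s}{1+\alpha}.
\end{equation}
Then, for all Borel sets $E,F\subset\R^n$,
\begin{equation}\label{eq:rwt}
 \int_ET_K\one_F\leq C_{n,A,\alpha}\,(\abs E\abs F)^{1-1/q}.
\end{equation}
For every $\alpha$ and $s$, there is a translation invariant $\Phi$ satisfying these hypotheses for which \eqref{eq:rwt} fails with any larger value of $q$.
\end{theorem}

In particular, the exponent $q=n+1$ is reached in this class only when $\alpha=1$. In that case the Frostman condition is also necessary.

\begin{theorem}\label{thm:testing}
Let $\Phi\in C^{1,1}_{\mathrm{loc}}(\Omega)$. The following statements are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every compact $K\subset\Sigma$, the operator $T_K$ is of restricted weak type $(\frac{n+1}n,n+1)$.
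\item For every compact $K\subset\Sigma$, the restrictions of $\sigma_x$ and $\sigma^y$ to the slices of $K$ satisfy \eqref{eq:frostman} with $s=n-1$ and some $A=A(K)$.
\end{enumerate}
\end{theorem}

We do not know whether (b) implies the strong type inequality. Our results also do not address uniform estimates for affine surface measure on hypersurfaces whose curvature degenerates.

Theorem~\ref{thm:main} applies to geodesic spheres without any control on the derivatives of the curvature tensor.

\begin{corollary}\label{cor:manifold}
Let $\mathcal M$ be a complete smooth Riemannian manifold of dimension $n$, with sectional curvatures in $[-1,1]$ and injectivity radius at least $1$. Let $S_th(x)$ be the mean value of $h$ over the geodesic sphere with center $x$ and radius $t$. For $0<t\leq c_n$,
\[
 \norm{S_th}_{L^{n+1}(\mathcal M)}\leq C_n\,t^{-\frac{n(n-1)}{n+1}}\norm h_{L^{(n+1)/n}(\mathcal M)}.
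\]
\end{corollary}

\subsection{Structure of the proof}

The arguments of \cite{Oberlin,Gressman} recover a point from $n$ hypersurfaces passing through it. We use a change of variables of the same kind, but with $j+1\leq n$ hypersurfaces. Section~\ref{sec:intersections} shows that their intersection is a Lipschitz graph at the scale given by their transversality. Its measure is then controlled by a covering number, and no multiplicity bound is needed.

Section~\ref{sec:boxes} encloses the slopes of most of the relevant hypersurfaces through a point in a box, built from a random sample. The box has two uses. It bounds a Jacobian from below for the given family, and it bounds a covering number from above for the dual family.

For sets $E$ and $F$ with incidence measure $I$, and for $\alpha=1$ and $s=n-1$, the outcome is a pair of inequalities
\[
 \frac I{\abs F}\lesssim\tau^{\frac{n-1}2}\,\frac{m^*}m,\qquad
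 \frac I{\abs E}\lesssim\tau^{\frac{n-1}2}\,\frac m{m^*},\qquad
 \tau=\frac{\abs E\abs F}I.
\]
Here $m$ and $m^*$ are the covering numbers of the two boxes at scale $\tau^{1/2}$. Their ratio is unknown, but it disappears in the product. The two boxes are modeled on the dual ellipsoids in Christ's description of quasiextremals for the paraboloid \cite{Christ}.

Section~\ref{sec:main} proves Theorem~\ref{thm:main}. For general functions we need one box for each dyadic level set. The loss from summing over the levels is recovered by including in the sample one point at which the function is large.

Section~\ref{sec:extensions} contains the remaining proofs. The argument for Theorem~\ref{thm:holder} in Section~\ref{sec:holder} is a simpler version of Section~\ref{sec:main} and can be read first.

\subsection{Notation}

We put $d=n-1$ and write $x=(x',x_n)$ with $x'\in\R^d$. The constants implicit in $\lesssim$, $\gtrsim$ and $\approx$ depend only on $n$, $A$ and $\alpha$, except in Sections~\ref{sec:necessary} and~\ref{sec:corollaries}, where they may depend on the fixed objects under discussion. Lebesgue measure is denoted by $\abs{\,\cdot\,}$, and $\HH^k$ is Hausdorff measure, so that $\HH^0$ counts points. All sets and functions are Borel. A box is a rectangular parallelepiped of any orientation, and its half-sides are always listed in decreasing order.

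For $\xi=(\xi_1,\dots,\xi_j)$ with $\xi_i\in\R^d$, set
\[
 J(\xi)=\abs{\xi_1\wedge\dots\wedge\xi_j},\qquad
 \lambda(\xi)=\min\Bigl\{\Bigl|\sum_ic_i\xi_i\Bigr|:c\in\R^j,\ \abs c=1\Bigr\}.
\]
When $j=0$, we take $J=1$ and $\lambda=\infty$.

\section{Uniform estimates for intersections}\label{sec:intersections}

\subsection{Localization}

Cover $K$ by boundedly many products $X_0\times Y_0$ of open balls of radius $\rho$, centered at points of $K$, where $\rho=\rho(n,A,\alpha)$ is small. It is enough to treat one product. Let $X$ and $Y$ be the concentric balls of radius $2\rho$, and replace $\Sigma$ by $\Sigma\cap(X\times Y)$.

Rotate $x$ and $y$ separately so that both Gauss maps point in the $n$-th coordinate direction at the center. If $\rho$ is small enough, then $\partial_{x_n}\Phi,\partial_{y_n}\Phi\geq(2A)^{-1}$ on $X\times Y$, and the slopes
\[
 v=\frac{\nabla_{x'}\Phi}{\partial_{x_n}\Phi},\qquad
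 w=\frac{\nabla_{y'}\Phi}{\partial_{y_n}\Phi}
\]
are $\alpha$-H\"older and satisfy $\abs v,\abs w\leq1/4$.

The set $\Sigma$ is the graph $y_n=\Theta(x,y')$ of a $C^1$ function on an open set, and $\dd\sigma_x\approx\dd y'$. Likewise $\dd\sigma^y\approx\dd x'$. The intermediate value theorem gives
\begin{equation}\label{eq:ahlfors}
 \sigma^y(B(x,\ell))\approx\ell^d\qquad(x\in X_0\cap\Sigma^y,\ 0<\ell\leq\rho).
\end{equation}
By the coarea formula, $\dd\sigma_x(y)\dd x$ and $\dd\sigma^y(x)\dd y$ are the same measure on $\Sigma$. We denote it by $\sigma$.

Slopes and unit normals are related by a bi-Lipschitz map. Hence \eqref{eq:bilip} gives
\begin{equation}\label{eq:localbilip}
 \abs{y-\tilde y}\lesssim\abs{v(x,y)-v(x,\tilde y)},\qquad
 \abs{x-\tilde x}\lesssim\abs{w(x,y)-w(\tilde x,y)}
\end{equation}
on $\Sigma_x$ and $\Sigma^y$, respectively. Similarly, \eqref{eq:frostman} gives
\begin{equation}\label{eq:localfrostman}
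 \sigma_x\{y:v(x,y)\in B(a,r)\}\lesssim r^s,\qquad
 \sigma^y\{x:w(x,y)\in B(a,r)\}\lesssim r^s
\end{equation}
for all $a\in\R^d$ and $r>0$. Note that \eqref{eq:localbilip} implies \eqref{eq:localfrostman} with $s=d$.

These hypotheses are symmetric in $(x,v)$ and $(y,w)$. Every statement below therefore has a mirror version, and we mark mirror objects with a star.

\subsection{The measure of an intersection}

For $0\leq j\leq d$ and $\by=(y_0,\dots,y_j)\in Y^{j+1}$, put
\[
 Z(\by)=X_0\cap\Sigma^{y_0}\cap\dots\cap\Sigma^{y_j}.
\]
We write $J(x,\by)$ and $\lambda(x,\by)$ for the quantities $J(\xi)$ and $\lambda(\xi)$ formed from
\[
 \xi_i=v(x,y_i)-v(x,y_0),\qquad1\leq i\leq j.
\]
Observe that $\lambda(x,\by)\leq1/2$ if $j\geq1$.

\begin{proposition}\label{prop:intersection}
There is $c=c(n,A,\alpha)\in(0,\rho]$ such that the following holds for $0<r\leq1$ and $\ell=r^{1/\alpha}$.
\begin{enumerate}[label=\textup{(\roman*)}]
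\item If $x\in Z(\by)$ and $\lambda(x,\by)\geq r$, then
\[
 \HH^{d-j}\bigl(Z(\by)\cap B(x,c\ell)\bigr)\lesssim\ell^{d-j}.
\]
If moreover $j=d$, this set consists of $x$ alone.
\item Assume \eqref{eq:localfrostman}. If $H\subset\R^d$ is covered by $m$ balls of radius $r$, then
\begin{equation}\label{eq:cover}
 \HH^{d-j}\{x\in Z(\by):\lambda(x,\by)\geq r,\ w(x,y_0)\in H\}\lesssim m\,r^s\ell^{-j}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $z$ be the difference of two points of $Z(\by)\cap B(x,c\ell)$. Each function $\Phi(\cdot,y_i)$ vanishes at both points. The mean value theorem and \eqref{eq:holder} give $\abs{\nabla_x\Phi(x,y_i)\cdot z}\leq Ac^\alpha r\abs z$, and so
\[
 \abs{z_n+v(x,y_i)\cdot z'}\leq2A^2c^\alpha r\abs z,\qquad0\leq i\leq j.
\]
For small $c$, the case $i=0$ shows that $\abs z\leq2\abs{z'}$. Subtracting the case $i=0$ from the others, we find
\[
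 \abs{\xi_i\cdot z'}\leq8A^2c^\alpha r\abs{z'},\qquad1\leq i\leq j.
\]
The orthogonal projection of $z'$ onto $L=\operatorname{span}(\xi_1,\dots,\xi_j)$ has length at most
\[
 \lambda(x,\by)^{-1}\Bigl(\sum_i\abs{\xi_i\cdot z'}^2\Bigr)^{1/2}\leq\tfrac12\abs{z'},
\]
again for small $c$. Thus the component of $z'$ in $L^\perp$ has length at least $\abs z/4$. It follows that $Z(\by)\cap B(x,c\ell)$ is the image under a $4$-Lipschitz map of a subset of a ball of radius $c\ell$ in $L^\perp$. Since $\dim L^\perp=d-j$, this proves (i).

For (ii), choose a maximal $c\ell$-separated subset $\{x_\nu\}$ of the set in \eqref{eq:cover}. The balls $B(x_\nu,c\ell/2)$ are disjoint, and on each of them $w(\cdot,y_0)$ stays within $O(r)$ of $H$. By \eqref{eq:ahlfors} and \eqref{eq:localfrostman}, their number is $O(mr^s\ell^{-d})$. Apply (i) at each $x_\nu$ and sum.
\end{proof}

\subsection{Admissible weights}

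A function $W\geq0$ on $X_0\times Y^{j+1}$ will be called \emph{admissible} if
\[
 \int_{Z(\by)}W(x,\by)\dd\HH^{d-j}(x)\lesssim1\qquad\text{for every }\by\in Y^{j+1}.
\]

\begin{lemma}\label{lem:count}
If $W$ is admissible and $g\geq0$ satisfies $\int_Yg\leq1$, then
\[
 \int_{X_0}\int_{(\Sigma_x)^{j+1}}W(x,\by)J(x,\by)\prod_{i=0}^jg(y_i)\dd\sigma_x(y_i)\dd x\lesssim1.
\]
\end{lemma}

\begin{proof}
Write $y_i=(y_i',\Theta(x,y_i'))$ and use $\dd\sigma_x(y_i)\approx\dd y_i'$. For fixed $y_0',\dots,y_j'$, consider the $C^1$ map
\[
 x\longmapsto\bigl(\Theta(x,y_0'),\dots,\Theta(x,y_j')\bigr)\in\R^{j+1}.
\]
Its fibers in $X_0$ are the sets $Z(\by)$. The gradient of its $i$-th component is $(v(x,y_i),1)$ times a scalar of size comparable to one. Its $(j+1)$-dimensional Jacobian is therefore comparable to
\[
 \abs{(v(x,y_0),1)\wedge(\xi_1,0)\wedge\dots\wedge(\xi_j,0)}\geq J(x,\by).
\]
By the coarea formula \cite[3.2.12]{Federer}, the integral in the lemma is at most a constant multiple of
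\[
 \int_{Y^{j+1}}\int_{Z(\by)}W(x,\by)\dd\HH^{d-j}(x)\prod_{i=0}^jg(y_i)\dd\by\lesssim1.\qedhere
\]
\end{proof}

Two kinds of weights enter the proof of Theorem~\ref{thm:main}. Let $B\subset\R^d$ be a box with half-sides $1\geq b_1\geq\dots\geq b_d>0$. With $l=d-j$, define
\begin{equation}\label{eq:boxweight}
 W_{j,B}(x,\by)=\frac{\one_B(w(x,y_0))}{b_1\cdots b_l}
 \min\Bigl\{1,\frac{\lambda(x,\by)}{b_{l+1}}\Bigr\}^{j+1}.
\end{equation}
The last factor is omitted when $j=0$, and an empty product equals one. For $j=d$ and $a\in\R^d$, define
\begin{equation}\label{eq:pointweight}
 W_a(x,\by)=
 \begin{cases}
 \one\{\lambda(x,\by)>C_0\abs{w(x,y_0)-a}\},&d\geq2,\\[2pt]
 \min\{1,\lambda(x,\by)/\abs{w(x,y_0)-a}\}^2,&d=1,
 \end{cases}
\end{equation}
with the value zero if $\lambda(x,\by)=0$.

\begin{lemma}\label{lem:weights}
Assume $\alpha=1$ and \eqref{eq:localbilip}. If $C_0=C_0(n,A)$ is large enough, then $W_{j,B}$ and $W_a$ are admissible, uniformly in $B$ and $a$.
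\end{lemma}

\begin{proof}
We use \eqref{eq:cover} with $s=d$ and $\ell=r$. For $j=0$, take $r=b_d$. Then $m\lesssim b_1\cdots b_d\,r^{-d}$, which gives the claim for $W_{0,B}$.

For $j\geq1$, take $r=2^{-\nu}b_{l+1}$, where $\nu\geq0$ is an integer. Now $m\lesssim2^{\nu j}b_1\cdots b_l\,r^{-l}$, and hence
\[
 \HH^l\{x\in Z(\by):\lambda(x,\by)\geq2^{-\nu}b_{l+1},\ w(x,y_0)\in B\}\lesssim2^{\nu j}b_1\cdots b_l.
\]
Multiplying by $2^{-\nu(j+1)}$ and summing over $\nu$ shows that $W_{j,B}$ is admissible.

Next let $j=d\geq2$. Suppose that $W_a=1$ at two points $x,\tilde x\in Z(\by)$, labeled so that $\lambda(\tilde x,\by)\leq\lambda(x,\by)$. By \eqref{eq:localbilip},
\[
 \abs{x-\tilde x}\lesssim\abs{w(x,y_0)-w(\tilde x,y_0)}\leq2C_0^{-1}\lambda(x,\by).
\]
For large $C_0$, Proposition~\ref{prop:intersection}(i) forces $x=\tilde x$.

Finally let $j=d=1$. We may assume $y_0\neq y_1$. By \eqref{eq:localbilip}, $\lambda(x,\by)\approx\abs{y_1-y_0}$ for all $x\in Z(\by)$. By Proposition~\ref{prop:intersection}(i) and \eqref{eq:localbilip}, the real numbers $w(x,y_0)$ belonging to distinct $x\in Z(\by)$ are separated by a constant multiple of $\abs{y_1-y_0}$. The sum of $W_a$ over $Z(\by)$ is therefore $O(\sum_{\nu\geq1}\nu^{-2})$.
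\end{proof}

\section{Boxes generated by random slopes}\label{sec:boxes}

\subsection{Construction and sampling}

Let $a_0\in\R^d$, and let $V\subset\R^d$ be finite. For $i=1,\dots,d$ in turn, let $a_i$ be the point of $V\cup\{a_0\}$ farthest from the affine span of $a_0,\dots,a_{i-1}$, with ties broken lexicographically. Let $r_i$ be this distance, so that $r_1\geq\dots\geq r_d\geq0$.

Apply the Gram--Schmidt process to those vectors $a_i-a_0$ for which $r_i>0$, and complete the result to an orthonormal basis $e_1,\dots,e_d$. Define
\[
 H(a_0;V)=\{a\in\R^d:\abs{(a-a_0)\cdot e_i}\leq r_i\text{ for }1\leq i\leq d\}.
\]
This box does not depend on the completion of the basis. It contains $V$, by the maximality of each $r_i$.

The next lemma is an instance of the sampling lemma of G\"artner and Welzl \cite{GW}.

\begin{lemma}\label{lem:sampling}
If $\zeta_0,\dots,\zeta_M$ are independent and identically distributed in $\R^d$, then for each $a_0$,
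\[
 \PP\bigl(\zeta_0\notin H(a_0;\{\zeta_1,\dots,\zeta_M\})\bigr)\leq\frac d{M+1}.
\]
\end{lemma}

\begin{proof}
Run the construction on all $M+1$ points. At most $d$ indices are needed to supply $a_1,\dots,a_d$. Deleting any other index $i$ leaves the box unchanged, and that box contains $\zeta_i$. Thus at most $d$ of the events
\[
 \zeta_i\notin H(a_0;\{\zeta_{i'}:i'\neq i\}),\qquad0\leq i\leq M,
\]
occur simultaneously. By symmetry, these events have equal probability.
\end{proof}

\subsection{Selecting a transverse tuple}

\begin{lemma}\label{lem:select}
Let $a\in H(a_0;V)$, let $1\leq j\leq d$, and suppose that $r_j>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Some $j$-tuple $\xi$ of the vectors $a_0-a,\dots,a_j-a$ satisfies
\[
 J(\xi)\gtrsim r_1\cdots r_j,\qquad\lambda(\xi)\gtrsim r_j.
\]
\item If $\abs{a-a_0}\geq\kappa r_1$ with $\kappa>0$, then some such tuple contains $a_0-a$ and satisfies
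\[
 J(\xi)\gtrsim\kappa r_1\cdots r_j,\qquad\lambda(\xi)\gtrsim\kappa r_j.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u_i=a_i-a_0$. Then $\abs{u_i}\leq r_1$ and $\abs{u_1\wedge\dots\wedge u_j}=r_1\cdots r_j$. Writing $u_i=(a_i-a)-(a_0-a)$ expresses this wedge product as a signed sum of the $j+1$ wedge products under consideration. This gives the bound for $J$ in (i).

For (ii), let $e=(a_0-a)/\abs{a_0-a}$, and write $u_i=t_ie+u_i'$ with $u_i'\perp e$. Expanding the wedge product gives
\[
 r_1\cdots r_j\leq\abs{u_1'\wedge\dots\wedge u_j'}+\sum_{k=1}^j\abs{t_k}\Bigl|\bigwedge_{i\neq k}u_i'\Bigr|
 \leq(j+1)r_1\max_k\Bigl|\bigwedge_{i\neq k}u_i'\Bigr|.
\]
For a maximizing $k$, take $a_0-a$ together with the vectors $a_i-a$, where $1\leq i\leq j$ and $i\neq k$. This tuple satisfies
\[
 J(\xi)=\abs{a_0-a}\Bigl|\bigwedge_{i\neq k}u_i'\Bigr|\geq\frac{\kappa r_1\cdots r_j}{j+1}.
\]

It remains to bound $\lambda$. Every vector $\xi_i$ in either tuple satisfies $\abs{\xi_i\cdot e_k}\leq2r_k$ for all $k$. The wedge product of any $j-1$ of them therefore has norm $O(r_1\cdots r_{j-1})$. Given a unit vector $c\in\R^j$, choose $k$ with $\abs{c_k}\geq j^{-1/2}$. Then
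\[
 \abs{c_k}J(\xi)=\Bigl|\Bigl(\sum_ic_i\xi_i\Bigr)\wedge\bigwedge_{i\neq k}\xi_i\Bigr|
 \lesssim r_1\cdots r_{j-1}\Bigl|\sum_ic_i\xi_i\Bigr|.
\]
Hence $\lambda(\xi)\gtrsim J(\xi)/(r_1\cdots r_{j-1})$, which completes both parts.
\end{proof}

For the rest of the paper we fix $\epsilon=1/100$ and $M=100d$. The probability in Lemma~\ref{lem:sampling} is then at most $\epsilon$.

\section{Proof of the endpoint theorem}\label{sec:main}

In this section $\alpha=1$, \eqref{eq:localbilip} holds, and $p=(n+1)/n$. Let $f$ and $h$ be supported in $X_0$ and $Y_0$, respectively, with $\norm f_p,\norm h_p\leq1$. Assume that each takes finitely many values, all in $\{0\}\cup2^{\mathbb Z}$. By duality, dyadic rounding and monotone convergence, Theorem~\ref{thm:main} follows once we show that
\begin{equation}\label{eq:goal}
 I:=\int_\Sigma f(x)h(y)\dd\sigma(x,y)\lesssim1.
\end{equation}
We may assume $I>0$.

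\subsection{Choose a random incidence and two samples}

Let $(x_0,y_0)$ have the law $I^{-1}fh\,\sigma$, and put $Th(x)=\int h\dd\sigma_x$. The conditional law of $y_0$ given $x_0=x$ is
\[
 P_x=\frac{h\,\sigma_x}{Th(x)}.
\]
Let $\eta(x)$ be the largest power of $2$ such that $P_x(h\geq\eta(x))\geq\epsilon$. For an integer $k\geq0$, \emph{level $k$ at $x$} is the set $\{h=2^{-k}\eta(x)\}$. We call this level \emph{popular} if its $P_x$-measure is at least $\epsilon(1+k)^{-2}$.

A \emph{sample at $x$} consists of the following independent random points:
\begin{itemize}
\item a point $\bar y$ with law $P_x$ conditioned on $\{h\geq\eta(x)\}$;
\item for each popular level $k$, points $y_{k,1},\dots,y_{k,M}$ with law $P_x$ conditioned on that level.
\end{itemize}
For each popular level, define
\[
 H_k=H\bigl(v(x,\bar y);\{v(x,y_{k,1}),\dots,v(x,y_{k,M})\}\bigr),
 \qquad\kappa_k=2^{-k/(n(n+3))}.
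\]
If $r_1,\dots,r_d$ are the half-sides of $H_k$, let $H_k'$ be the box with the same center and axes and with half-sides $\min\{r_i,\kappa_kr_1\}$. By \eqref{eq:localfrostman} with $s=d$, the slopes of the sample points have absolutely continuous laws. Since $M\geq d$, all half-sides lie in $(0,1]$ almost surely.

Samples at $y$ are defined in the mirror way, using $f$, $\sigma^y$ and $w$. They produce a point $\bar x$ and boxes $H_k^*$ and $(H_k^*)'$ centered at $w(\bar x,y)$. Given $(x_0,y_0)$, we draw a sample at $x_0$ and, independently, a sample at $y_0$.

Let $\mathcal G$ be the event that the following three statements and their mirror versions all hold:
\begin{enumerate}[label=(\alph*)]
\item $Th(x_0)\geq\epsilon If(x_0)^{1/n}$;
\item $y_0$ belongs to a popular level $k$ at $x_0$;
\item $v(x_0,y_0)\in H_k$ for this $k$.
\end{enumerate}
The density of $x_0$ is $I^{-1}f\,Th$, so (a) fails with probability at most $\epsilon\int f^p\leq\epsilon$. The set $\{h>\eta(x)\}$ has $P_x$-measure less than $\epsilon$, and the unpopular levels have total measure at most $2\epsilon$. Thus (b) fails with probability at most $3\epsilon$.

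Conditionally on $x_0$, on $\bar y$, and on $y_0$ lying in a given popular level $k$, the points $y_0,y_{k,1},\dots,y_{k,M}$ are independent and identically distributed. By Lemma~\ref{lem:sampling}, (b) holds and (c) fails with probability at most $\epsilon$. Consequently
\begin{equation}\label{eq:good}
 \PP(\mathcal G)\geq1-10\epsilon.
\end{equation}

\subsection{Two random variables with bounded expectation}

From the sample at $y_0$ we form, for $0\leq j\leq d$, the weight
\begin{equation}\label{eq:Wj}
 W_j=\sum_{k^*}\frac{W_{j,H^*_{k^*}}+W_{j,(H^*_{k^*})'}}{(1+k^*)^2}+\one_{\{j=d\}}W_{w(\bar x,y_0)}.
\end{equation}
The sum runs over the popular levels at $y_0$. The law of this sample depends only on $y_0$, so averaging over it yields a function $\overline W_j(x,\by)$. We set this function equal to zero for those $y_0$ at which no sample is defined. By Lemma~\ref{lem:weights} and Fubini's theorem, $\overline W_j$ is admissible.

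Suppose that (b) holds with level $k$. To the members of the list
\begin{equation}\label{eq:list}
 \bar y,\ y_{k,1},\dots,y_{k,M}
\end{equation}
we assign the masses
\[
 \mu(\bar y)=\epsilon\,2^{k/n}\,Th(x_0)h(y_0)^{1/n},\qquad
 \mu(y_{k,i})=\epsilon(1+k)^{-2}\,Th(x_0)h(y_0)^{1/n}.
\]
We have $h(\bar y)\geq2^kh(y_0)$ and $h(y_{k,i})=h(y_0)$. Hence, conditionally on $(x_0,y_0)$, each member $y$ of \eqref{eq:list} satisfies
\begin{equation}\label{eq:domination}
 \mu(y)\cdot\operatorname{law}(y)\leq h^p\sigma_{x_0}
\end{equation}
as an inequality between measures.

Define $\cA=0$ if (b) fails. Otherwise let
\begin{equation}\label{eq:A}
 \cA=\frac{Ih(y_0)^{1/n}}{f(x_0)}\sum_{j=0}^d\ \sum_{(y_1,\dots,y_j)}\mu(y_1)\cdots\mu(y_j)\,J(x_0,\by)W_j(x_0,\by).
\end{equation}
Here the inner sum runs over tuples taken from distinct positions of \eqref{eq:list}, and $\by=(y_0,y_1,\dots,y_j)$. There are $O(1)$ terms.

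The factor in front of the sum, multiplied by the law of $(x_0,y_0)$, is at most $\one_{X_0}(x)h(y)^p\sigma$. Given $(x_0,y_0)$, the points $y_1,\dots,y_j$ and the sample at $y_0$ are independent. By \eqref{eq:domination}, the expectation of each term of \eqref{eq:A} is at most
\[
 \int_{X_0}\int_{(\Sigma_x)^{j+1}}\overline W_j(x,\by)J(x,\by)\prod_{i=0}^jh(y_i)^p\dd\sigma_x(y_i)\dd x.
\]
Lemma~\ref{lem:count} with $g=h^p$ now gives $\EE\cA\lesssim1$. The mirror variable satisfies $\EE\cA^*\lesssim1$. By \eqref{eq:good} and Markov's inequality, there is an outcome in $\mathcal G$ at which all boxes have positive half-sides and
\begin{equation}\label{eq:upper}
 \cA\,\cA^*\lesssim1.
\end{equation}
We fix this outcome, and show that $\cA\cA^*\gtrsim I^{n+1}$.

\subsection{Recover the loss from the sum over levels}

Put $t=I\bigl(f(x_0)h(y_0)\bigr)^{1/n}$. The factor in front of the sum in \eqref{eq:A} equals $t/f(x_0)^p$. By (a),
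\begin{equation}\label{eq:masses}
 \mu(\bar y)\gtrsim2^{k/n}t,\qquad\mu(y_{k,i})\gtrsim(1+k)^{-2}t.
\end{equation}

\begin{lemma}\label{lem:gain}
There are $\vartheta\in(0,1]$ and a box $B\in\{H_k,H_k'\}$ containing $v(x_0,y_0)$, with half-sides $b_1,\dots,b_d$, such that the following holds. For each $1\leq j\leq d$, some tuple in \eqref{eq:A} satisfies
\begin{equation}\label{eq:gain}
 \lambda(x_0,\by)\gtrsim\vartheta b_j,\qquad
 \mu(y_1)\cdots\mu(y_j)J(x_0,\by)\gtrsim t^j(1+k)^2\vartheta^{-n-1}b_1\cdots b_j.
\end{equation}
\end{lemma}

\begin{proof}
Write $\kappa=\kappa_k$, and let $r_1,\dots,r_d$ be the half-sides of $H_k$. The definition of $\kappa$ gives
\[
 2^{k/n}=\kappa^{-n-3},\qquad\kappa^{-1}(1+k)^{-2d}\gtrsim(1+k)^2.
\]

Suppose first that $\abs{v(x_0,y_0)-v(x_0,\bar y)}\geq\kappa r_1$. Take $B=H_k$ and $\vartheta=\kappa$. Lemma~\ref{lem:select}(ii) supplies a tuple containing $\bar y$, with $\lambda\gtrsim\kappa b_j$. By \eqref{eq:masses},
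\[
 \mu(y_1)\cdots\mu(y_j)J\gtrsim t^j\kappa^{-n-3}(1+k)^{-2d}\cdot\kappa b_1\cdots b_j,
\]
which implies \eqref{eq:gain}.

In the opposite case, $v(x_0,y_0)\in H_k'$. Take $B=H_k'$ and $\vartheta=1$. Lemma~\ref{lem:select}(i) supplies a tuple with $\lambda\gtrsim r_j\geq b_j$. Since $b_1=\kappa r_1$ and $b_i\leq r_i$,
\[
 \mu(y_1)\cdots\mu(y_j)J\gtrsim t^j(1+k)^{-2d}r_1\cdots r_j\geq t^j(1+k)^{-2d}\kappa^{-1}b_1\cdots b_j.
\]
This again implies \eqref{eq:gain}.
\end{proof}

Let $k^*$ be the level of $x_0$ at $y_0$, and let $\vartheta^*$, $B^*$ and $b_i^*$ be given by the mirror lemma.

\subsection{Multiply the two inequalities}

The prefactors of $\cA$ and $\cA^*$ are $t/f(x_0)^p$ and $t/h(y_0)^p$. If $j+l=d$, then
\begin{equation}\label{eq:powers}
 \frac{t^{j+1}}{f(x_0)^p}\cdot\frac{t^{l+1}}{h(y_0)^p}=I^{n+1}.
\end{equation}

Suppose that there are $j,l\geq1$ with
\begin{equation}\label{eq:split}
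 j+l=d,\qquad b_j\gtrsim\vartheta^*b^*_{l+1},\qquad b_l^*\gtrsim\vartheta b_{j+1}.
\end{equation}
Use the $j$-tuple of Lemma~\ref{lem:gain} in $\cA$, and the $l$-tuple of the mirror lemma in $\cA^*$. Their transversalities are $\gtrsim\vartheta\vartheta^*b^*_{l+1}$ and $\gtrsim\vartheta\vartheta^*b_{j+1}$, respectively. Since $w(x_0,y_0)\in B^*$ and $v(x_0,y_0)\in B$, formulas \eqref{eq:boxweight} and \eqref{eq:Wj} give
\[
 W_j\gtrsim\frac{(\vartheta\vartheta^*)^{j+1}}{(1+k^*)^2\,b_1^*\cdots b_l^*},\qquad
 W_l^*\gtrsim\frac{(\vartheta\vartheta^*)^{l+1}}{(1+k)^2\,b_1\cdots b_j}.
\]
Multiply these bounds by \eqref{eq:gain} and its mirror version. The half-sides cancel, and so do the factors $(1+k)^2$ and $(1+k^*)^2$. The powers of $\vartheta\vartheta^*$ cancel because $j+l+2=n+1$. By \eqref{eq:powers}, $\cA\cA^*\gtrsim I^{n+1}$.

Now choose $j,l\geq0$, with $j+l=d$, so that $b_1,\dots,b_j,b_1^*,\dots,b_l^*$ are the $d$ largest of the $2d$ half-sides. If $j,l\geq1$, then \eqref{eq:split} holds. By symmetry, it remains to consider $(j,l)=(d,0)$, in which case $b_d\geq b_1^*$.

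For the $d$-tuple of Lemma~\ref{lem:gain}, we have
\[
 \lambda(x_0,\by)\gtrsim\vartheta b_d,\qquad
 \abs{w(x_0,y_0)-w(\bar x,y_0)}\leq\sqrt d\,b_1^*.
\]
If $d\geq2$ and $\lambda(x_0,\by)\leq C_0\sqrt d\,b_1^*$, then $b_1^*\gtrsim\vartheta b_d$. We also have $b_{d-1}\geq b_2^*$. Thus \eqref{eq:split} holds for the pair $(d-1,1)$, and we are done.

In every other case, the last term of \eqref{eq:Wj} gives $W_d\gtrsim\vartheta^2$, by \eqref{eq:pointweight}. We pair the $d$-tuple with the empty tuple in $\cA^*$, for which
\[
 W_0^*\geq\frac1{(1+k)^2\,b_1\cdots b_d}.
\]
From \eqref{eq:gain} and \eqref{eq:powers} we obtain $\cA\cA^*\gtrsim\vartheta^{1-n}I^{n+1}\geq I^{n+1}$.

In all cases, \eqref{eq:upper} yields \eqref{eq:goal}. This proves Theorem~\ref{thm:main}.\qed

\begin{remark}
The box weights require only the Frostman condition with $s=d$. The full strength of \eqref{eq:bilip} enters through the weight \eqref{eq:pointweight}. That weight is needed when one of the two tuples is empty, since Lemma~\ref{lem:gain} then gives no gain on that side.
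\end{remark}

\section{Proofs of the extensions}\label{sec:extensions}

\subsection{The restricted weak type estimate}\label{sec:holder}

We prove \eqref{eq:rwt}. After localization we may assume $E\subset X_0$, $F\subset Y_0$ and $I=\sigma(E\times F)>0$. Put $\tau=\abs E\abs F/I$. If $\tau\geq1$, then $I\leq\abs E\abs F$, which suffices because $E$ and $F$ have bounded measure. Assume $\tau<1$, and set
\[
 \ell=\tau^{1/(1+\alpha)},\qquad r=\ell^\alpha,\qquad\text{so that}\qquad r\ell=\tau,\quad r^{2s}=\tau^{q-2}.
\]

Let $(x_0,y_0)$ have the law $I^{-1}\one_{E\times F}\,\sigma$. Given $(x_0,y_0)$, draw $M+1$ independent points $y^{(0)},\dots,y^{(M)}$ with law $\one_F\sigma_{x_0}/\sigma_{x_0}(F)$. Let $r_1,\dots,r_d$ be the half-sides of
\[
 H=H\bigl(v(x_0,y^{(0)});\{v(x_0,y^{(i)}):1\leq i\leq M\}\bigr),
\]
and put
\[
 m=\prod_{i=1}^d\max\{1,r_i/r\}.
\]
Construct $H^*$ and $m^*$ in the mirror way, from an independent sample at $y_0$. By Markov's inequality and Lemma~\ref{lem:sampling}, with probability at least $1-4\epsilon$ we have
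\begin{equation}\label{eq:good2}
 \sigma_{x_0}(F)\geq\frac{\epsilon I}{\abs E},\qquad
 \sigma^{y_0}(E)\geq\frac{\epsilon I}{\abs F},\qquad
 v(x_0,y_0)\in H,\qquad w(x_0,y_0)\in H^*.
\end{equation}

Let $c_1\in(0,1]$ be the constant in the lower bound for $\lambda$ in Lemma~\ref{lem:select}(i). The box $H^*$ is covered by $O(m^*)$ balls of radius $c_1r$. By Proposition~\ref{prop:intersection}(ii), the weight
\[
 W_j(x,\by)=\frac{\ell^j}{m^*r^s}\,\one_{H^*}(w(x,y_0))\,\one\{\lambda(x,\by)\geq c_1r\}
\]
is admissible. So is its average $\overline W_j$ over the sample at $y_0$. Define
\[
 \cA=\frac I{\abs F}\sum_{j=0}^d\ \sum_{(y_1,\dots,y_j)}
 \Bigl(\frac{\sigma_{x_0}(F)}{\abs F}\Bigr)^jJ(x_0,\by)W_j(x_0,\by),
\]
where the tuples are taken from distinct positions of $y^{(0)},\dots,y^{(M)}$. The expectation of each term equals
\[
 \int_E\int_{(\Sigma_x)^{j+1}}\overline W_j(x,\by)J(x,\by)\prod_{i=0}^j\frac{\one_F(y_i)}{\abs F}\dd\sigma_x(y_i)\dd x,
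\]
which is $O(1)$ by Lemma~\ref{lem:count}. Hence some outcome satisfies \eqref{eq:good2} together with $\cA\lesssim1$ and $\cA^*\lesssim1$.

For this outcome, let $j$ be the number of indices with $r_i\geq r$. Lemma~\ref{lem:select}(i) gives a tuple with $\lambda\geq c_1r$ and $J\gtrsim mr^j$. If $j=0$, the empty tuple has these properties. Since $\sigma_{x_0}(F)/\abs F\geq\epsilon/\tau$ and $r\ell=\tau$, we obtain
\[
 1\gtrsim\cA\gtrsim\frac I{\abs F}\cdot\frac{m}{m^*r^s},
 \qquad\text{and likewise}\qquad
 1\gtrsim\cA^*\gtrsim\frac I{\abs E}\cdot\frac{m^*}{mr^s}.
\]
Their product reads $I/\tau\lesssim r^{2s}=\tau^{q-2}$. Equivalently, $I^q\lesssim(\abs E\abs F)^{q-1}$, which is \eqref{eq:rwt}.

\subsection{Necessary conditions}\label{sec:necessary}

\subsubsection*{1. Optimality in Theorem~\ref{thm:holder}}

Put $\gamma=d/s\geq1$. For $k\geq1$, let $t_k=2^{-k}$, and let $L_k$ be the least odd integer that is at least $t_k^{1-\gamma/\alpha}$. Divide $[t_k,2t_k]$ into $L_k$ intervals of length
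\[
 \ell_k=t_k/L_k\approx t_k^{\gamma/\alpha}.
\]
Let $\psi$ be linear on each of these intervals, and let it take the values $t_k^\gamma$ and $(2t_k)^\gamma$ alternately at their endpoints, beginning with $\psi(t_k)=t_k^\gamma$. Since $L_k$ is odd, this defines a continuous function on $(0,1]$. Extend it to an odd function on $[-1,1]$.

On $[t_k,2t_k]$ we have
\[
 \abs{\psi(t)-\psi(t')}\lesssim\ell_k^\alpha\min\{1,\abs{t-t'}/\ell_k\}\leq\abs{t-t'}^\alpha.
\]
Together with $\abs{\psi(t)}\lesssim\abs t^\gamma\leq\abs t^\alpha$, this shows that $\psi$ is $\alpha$-H\"older on $[-1,1]$. The image of Lebesgue measure under $\psi$ has density $O(\abs a^{1/\gamma-1})$ at $a$. Hence the preimage of an interval of length $r$ has measure $O(r^{1/\gamma})$.

Set
\[
 \phi(u)=\sum_{i=1}^d\int_0^{u_i}\psi,\qquad
 \Phi(x,y)=x_n-y_n-\phi(x'-y')\qquad\bigl(x'-y'\in(-1,1)^d\bigr).
\]
Then \eqref{eq:holder} holds, and so does \eqref{eq:frostman} with exponent $d/\gamma=s$. Let $K$ be the part of $\Sigma$ on which $\abs y\leq1$ and $x'-y'\in[-\frac12,\frac12]^d$.

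The function $\psi$ has the same mean value on each of the $L_k$ subintervals. On $Q=[t_k,2t_k]^d$, therefore, $\phi$ differs from an affine function by $O(\ell_k^{1+\alpha})$. The graph over $Q$ thus lies in a parallelepiped $R$, with
\[
 \abs Q\approx\ell_k^{\alpha s},\qquad\abs R\approx\ell_k^{\alpha s+1+\alpha}.
\]
Take $E=R$ and $F=R-R$. For large $k$, we have $T_K\one_F\geq\abs Q$ on $E$. If \eqref{eq:rwt} holds with an exponent $\tilde q$, then $\abs Q\lesssim\abs R^{1-2/\tilde q}$. Letting $k\to\infty$ gives
\[
 1-\frac2{\tilde q}\leq\frac{\alpha s}{\alpha s+1+\alpha},
\]
that is, $\tilde q\leq q$. The proof of Theorem~\ref{thm:holder} is complete.

\subsubsection*{2. Proof of Theorem~\ref{thm:testing}}

To deduce (a) from (b), apply Theorem~\ref{thm:holder} with $\alpha=1$ and $s=d$ on a relatively compact neighborhood of $K$.

Conversely, assume (a), and localize as in Section~\ref{sec:intersections} with $\overline{X\times Y}\subset\Omega$. Fix $x\in X_0$, $0<r\leq1$ and $\abs a\leq2$. Put
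\[
 \Gamma=\{y':y\in\Sigma_x\cap Y_0,\ \abs{v(x,y)-a}\leq r\}.
\]
For small $0<\delta\leq r$, let
\[
 \begin{aligned}
 E&=\{x+z:\abs{z'}\leq\delta,\ \abs{z_n+a\cdot z'}\leq\delta r\},\\
 F&=\{y:y'\in\Gamma,\ \abs{y_n-\Theta(x,y')}\leq C\delta r\}.
 \end{aligned}
\]
If $x+z\in E$, $y\in\Sigma_x$ and $y'\in\Gamma$, then $\abs{\Phi(x+z,y)}\lesssim\delta r+\delta^2\lesssim\delta r$. For large $C$, the set $\Sigma_{x+z}\cap F$ therefore projects onto all of $\Gamma$. It follows that
\[
 \sigma(E\times F)\gtrsim\abs E\abs\Gamma,\qquad\abs E\approx\delta^nr,\qquad\abs F\approx\delta r\abs\Gamma.
\]
Statement (a) for the compact set $\Sigma\cap\overline{X\times Y}$ gives $\abs E\abs\Gamma\lesssim(\delta r)^n$, and so $\abs\Gamma\lesssim r^{n-1}$. The mirror argument treats $\sigma^y$. This proves (b).

\subsection{Proofs of the corollaries}\label{sec:corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:C2}]
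The determinant \eqref{eq:rotcurv} is nonzero at $(x,y)\in\Sigma$ exactly when the differential of $N(x,\cdot)$ is injective on the tangent space of $\Sigma_x$ at $y$. The same is true of $N^*(\cdot,y)$ on $\Sigma^y$.

If the determinant has no zeros, then \eqref{eq:bilip} holds on a relatively compact neighborhood of $K$, with $A$ sufficiently large. Otherwise a sequence of offending pairs would converge to a point of $\Sigma$, and their normalized differences would converge to a nonzero tangent vector in the kernel of one of the differentials. Thus Theorem~\ref{thm:main} applies.

Conversely, suppose that \eqref{eq:endpoint} holds for all $K$. By Theorem~\ref{thm:testing}, the image of $\sigma_x$ under $N(x,\cdot)$ has locally bounded density. At a critical point, the image of a ball of radius $\delta$ would have measure $o(\delta^d)$, which is incompatible with this bound. This proves (i).

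For (ii), it suffices to treat a small piece of $S$. After a rotation, this piece is the graph of a function $\phi(u_1,u_2)$, with $u_1\in\R^k$ and $u_2\in\R^{d-k}$, and the Hessian in $u_1$ is close to a fixed invertible matrix. Then $\nabla_{u_1}\phi(\cdot,u_2)$ is bi-Lipschitz, uniformly in $u_2$.

Put $q=k+2$. Theorem~\ref{thm:main} in $\R^{k+1}$ bounds convolution with the slice at $u_2$ from $L^{q'}$ to $L^q$ for functions supported in a unit cube. The restriction on the support is removed by translation invariance, bounded overlap and the inclusion $\ell^{q'}\subset\ell^q$. Write points of $\R^n$ as $(x_1,x_2,x_n)\in\R^k\times\R^{d-k}\times\R$. Minkowski's inequality gives
\[
 \norm{(\mu*h)(\cdot,x_2,\cdot)}_{L^q(\R^{k+1})}
 \lesssim\int_{\abs{u_2}\leq1}\norm{h(\cdot,x_2-u_2,\cdot)}_{L^{q'}(\R^{k+1})}\dd u_2.
\]
Young's inequality in $x_2$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:manifold}]
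We use the following consequence of the harmonic coordinate theorem of Jost and Karcher \cite{JK}. There is $\rho_n>0$ such that every ball of radius $\rho_n$ in $\mathcal M$ carries coordinates, centered at its center, in which the metric satisfies
\[
 \tfrac12\,\mathrm{Id}\leq(g_{ij})\leq2\,\mathrm{Id},\qquad\abs{\partial g_{ij}}\leq\rho_n^{-1}.
\]
Let $t\leq c_n$, with $c_n$ small, and rescale distances and coordinates by $t^{-1}$. The spheres now have radius one, the sectional curvatures are bounded by $c_n^2$, and the charts have radius at least $100$ and bounded Christoffel symbols.

In one chart, take $\Phi(x,y)=\dist(x,y)-1$ on the set where $\abs x,\abs y<10$ and $\frac12<\dist(x,y)<2$. Let $K=\Sigma\cap\{\abs x\leq2\}$. The covariant Hessian of $\Phi$ on $\mathcal M\times\mathcal M$ is the index form of the normal Jacobi field with prescribed endpoint values. The curvature bound shows that it is $O(1)$. Hence \eqref{eq:standing} and \eqref{eq:holder} hold with $\alpha=1$ and $A=A(n)$.

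On $\Sigma_x$, the Riemannian gradient of $\Phi(\cdot,y)$ at $x$ is $-\exp_x^{-1}y$. By Rauch's comparison theorem, $\exp_x$ is uniformly bi-Lipschitz on the ball of radius $2$. This gives \eqref{eq:bilip}, the second line following by symmetry.

Since $\sigma_x$ is comparable to normalized Riemannian measure on the sphere, Theorem~\ref{thm:main} yields
\[
 \norm{S_1h}_{L^{n+1}(B(z,1))}\leq C_n\norm h_{L^{(n+1)/n}(B(z,2))}
\]
for every center $z$. Sum over a maximal $1$-separated set of centers, for which the balls $B(z,2)$ have bounded overlap. Returning to the original metric produces the factor $t^{-n(n-1)/(n+1)}$.
\end{proof}

\end{document}
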